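\documentclass[aps,prd,nofootinbib,floatfix,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\begin{document}

\title{Sharp bounds on the vector bilepton mass from flavor violating charged lepton decays and the limits of interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gauge extensions of the Standard Model may contain a doubly charged vector bilepton, which couples to leptons through a unitary matrix. Existing limits on its mass $M_U$ in terms of the smallest modulus $\epsilon$ in that matrix come from numerical searches over real matrices, at a few values of $\epsilon$. We treat the problem analytically, for all complex unitary matrices and all $\epsilon$. We show that unitarity prevents the $\tau$ loop in $\mu\to e\gamma$ from being cancelled without inducing $\mu\to3e$. For a bilepton acting alone this gives $M_U\geq 95.1~\mathrm{TeV}\,[\epsilon^2(1-\epsilon^2)]^{1/4}$. The bound is optimal within $0.8\%$ for $\epsilon\leq0.1$, and is up to four times stronger than the best bound obtainable from the seven 3-body decays, which we also find in closed form. Finally, any number of $C\!P$-even neutral scalars can reduce the $\mu\to3e$ rate by at most a factor of three, whereas a degenerate scalar--pseudoscalar pair can cancel it entirely.
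\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Standard Model (SM) describes collider data accurately, but it explains neither neutrino masses nor the number of families. Models that address these questions usually bring new particles, whose couplings need not conserve lepton flavor. Since the SM background is negligible, Charged Lepton Flavor Violation (CLFV) tests such particles well above the energies of present colliders \cite{Kuno,Calibbi}.

The doubly charged vector bilepton $U^{\pm\pm}$ of the 3-3-1 model \cite{Pisano,Frampton} is a special case, because its couplings form a unitary matrix $V$ and cannot all be small. Liu and Ng \cite{LiuNg} computed its contributions to the 3-body lepton decays and to $\mu\to e\gamma$, including the term enhanced by $m_\tau/m_\mu$. Tully and Joshi \cite{Tully} identified the two textures of $V$ that allow a light bilepton and, adding LEP data, found $M_U>740$~GeV for any mixing. Particular mixing matrices were studied in Ref.~\cite{Machado}, and Pleitez \cite{Pleitez} pointed out that scalars can weaken the limit from muonium conversion. At the LHC, a recast of multilepton data gives about $1.3$~TeV \cite{Calabrese}, and the projected reach of direct pair production is about $2$~TeV \cite{CFH}.

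The closest work to ours is that of Barela and Monta\~no-Dom\'inguez \cite{BM} (see also Ref.~\cite{Thesis}). They asked how light the bilepton can be if every element of $V$ has modulus at least $\epsilon$. From a numerical search over real matrices, with the seven 3-body decays as constraints, they quoted $M_U>3.2$~TeV for $\epsilon=10^{-3}$. They also found that interference with one neutral scalar lowers the limit by about $20\%$. A search of this kind produces allowed points, but it does not exclude lighter ones. It also leaves open the role of phases, of larger mixing and of several scalars.

Our objective is to answer their question with proofs and without restricting $V$. We obtain three results.
\begin{enumerate}
\item For the bilepton alone, the two muon decays imply a bound that no choice of angles or phases can evade. It is optimal within $0.8\%$ for $\epsilon\le0.1$. It gives $9.5$~TeV at $\epsilon=10^{-2}$ and $23$~TeV at $\epsilon=0.06$.
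\item The pure bilepton optimization problem of Ref.~\cite{BM} is solved within $0.6\%$ for every $\epsilon$. At the same two points the 3-body decays give only $5.4$ and $5.8$~TeV.
\item The largest possible destructive interference in $\mu\to3e$ is found exactly, for two classes of scalar sectors that contain the one of Ref.~\cite{BM}.
\end{enumerate}
At $\epsilon=10^{-3}$ our bound is $3.01$~TeV, slightly below the value quoted in Ref.~\cite{BM}. That value cannot be maintained, since we exhibit a real matrix that is allowed at $3.03$~TeV.

Section~\ref{sec:effint} defines the interactions and the problem, and Sec.~\ref{sec:calc} gives the rates and the consequences of unitarity that we need. The bounds are stated and proved in Sec.~\ref{sec:res}, and Sec.~\ref{sec:conc} concludes. The rates are derived in Appendix~\ref{app:amps}. Appendix~\ref{app:sol} contains the explicit solutions that establish optimality.

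\section{Objectives and effective interactions}
\label{sec:effint}

We use the interactions of Ref.~\cite{BM}, but allow any number of real neutral scalars $s_n$ and doubly charged scalars $Y_m^{\pm\pm}$. In the lepton mass basis, with $a,b=e,\mu,\tau$,
\begin{equation}\label{eq:lag}
\mathcal L=\frac{g}{\sqrt2}V_{ab}\,\overline{\ell^c_a}\gamma^\sigma P_L\ell_b\,U^{++}_\sigma
-\sum_n\mathcal O^n_{ab}\,\bar\ell_aP_L\ell_b\,s_n
-\sum_m\mathcal Y^m_{ab}\,\overline{\ell^c_a}P_L\ell_b\,Y_m^{++}+\text{h.c.}
\end{equation}
Here $V$ is an arbitrary unitary matrix and $g$ is the $SU(2)_L$ coupling, $g^2=4\sqrt2G_FM_W^2$, with $M_W=80.37$~GeV. The bilepton is a gauge boson, so its coupling to the photon is of Yang--Mills form.

We seek the smallest $M_U$ compatible with experiment when
\begin{equation}\label{eq:eps}
|V_{ab}|\geq\epsilon\quad\text{for all }a,b,\qquad 0<\epsilon\leq1/\sqrt3 .
\end{equation}
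Our lower bounds need no assumption on the size of the scalar couplings. It is convenient to use the variables
\begin{equation}
X=(M_U/M_W)^4,\qquad\eta=\epsilon^2 .
\end{equation}

Two classes of neutral scalar sectors will be considered, each with a parameter $\rho$:
\begin{itemize}
\item[(a)] Any number of $C\!P$-even scalars, meaning that all $\mathcal O^n$ are real, with arbitrary masses $M_n$. We set $\rho=1$.
\item[(b)] A scalar--pseudoscalar pair, $\mathcal O^1=\mathcal O$ and $\mathcal O^2=i\mathcal O$, with $\mathcal O$ an arbitrary complex matrix. We set $\rho=|M_1^2-M_2^2|/(M_1^2+M_2^2)$. A single scalar with complex couplings is the limit $M_2\to\infty$, $\rho=1$.
\end{itemize}
The $U-s$ scenario scanned in Ref.~\cite{BM} belongs to both classes.

Each process is computed at its leading order, for bosons much heavier than the $\tau$ and with massless final-state leptons. Each experimental limit is imposed separately, as in Ref.~\cite{BM}. The accuracies that we quote refer to the optimization problem so defined, and do not include radiative or final-state mass corrections.

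\section{Calculations}
\label{sec:calc}

Define $w_{aa}=|V_{aa}|^2$ and, for $a\neq b$, $w_{ab}=|V_{ab}|^2+|V_{ba}|^2$. We abbreviate
\begin{equation}
\alpha=w_{ee},\qquad\beta=w_{\mu\mu},\qquad t=w_{\tau\tau},\qquad w=w_{e\mu}.
\end{equation}
The normalization of rows and columns gives
\begin{equation}\label{eq:sums}
w_{e\tau}=2-2\alpha-w,\qquad w_{e\tau}+w_{\mu\tau}=2(1-t),\qquad\alpha+\beta+w=1+t .
\end{equation}

For the bilepton alone, the 3-body branching ratios are \cite{LiuNg,Tully}
\begin{equation}\label{eq:BR3}
\text{BR}(\ell_l^+\to\ell_i^+\ell_k^-\ell_j^+)=B_l\,\frac{w_{lk}\,w_{ij}}{X},
\end{equation}
with $B_\mu=1$ and $B_\tau=\text{BR}(\tau\to e\nu\bar\nu)=0.1782$. The radiative decay has
\begin{equation}\label{eq:BRg}
\text{BR}(\mu\to e\gamma)=\frac{54\,\alpha_{\rm em}}{\pi}\frac{D^2}{X},\qquad
\bm D=\sum_k\frac{m_k}{m_\mu}\left(V_{ek}^*V_{k\mu},\;V_{ke}^*V_{\mu k}\right).
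\end{equation}
Both expressions are derived in Appendix~\ref{app:amps}. Bold symbols denote vectors in $\mathbb C^2$, and the same symbols in ordinary type denote their norms. Separating the three internal leptons,
\begin{equation}\label{eq:D}
\bm D=\nu V_{ee}^*(V_{e\mu},V_{\mu e})+V_{\mu\mu}(V_{e\mu}^*,V_{\mu e}^*)+\lambda\bm T,\qquad
\bm T=(V_{e\tau}^*V_{\tau\mu},\,V_{\tau e}^*V_{\mu\tau}),
\end{equation}
where $\nu=m_e/m_\mu=0.00484$ and $\lambda=m_\tau/m_\mu=16.82$.

Each limit takes the form (flavor factor)~$\leq bX$, as listed in Table~\ref{tab:lim}. We call a \textit{solution} any set of parameters that obeys Eq.~(\ref{eq:eps}) and the limits under consideration. We shall also need $\delta=b_0/b_2=1.37\times10^{-5}$, and the sum of the six $\tau$ coefficients, $b_\Sigma=6.29\times10^{-7}$.

\begin{table}[t]
\caption{Limits at $90\%$ C.L. and the corresponding constraints on a bilepton acting alone.}\label{tab:lim}
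\begin{tabular}{l@{\qquad}l@{\qquad}c@{\qquad}r}
\toprule
Process & BR limit & Flavor factor & Coefficient $b$\\ \midrule
$\mu^+\to e^+\gamma$ & $1.5\times10^{-13}$ \cite{MEG} & $D^2$ & $b_\gamma=1.196\times10^{-12}$\\
$\mu^+\to e^+e^-e^+$ & $1.0\times10^{-12}$ \cite{SINDRUM} & $\alpha w$ & $b_0=1.0\times10^{-12}$\\
$\tau^+\to e^+e^-e^+$ & $2.5\times10^{-8}$ \cite{BelleIIe} & $w_{e\tau}\alpha$ & $14.03\times10^{-8}$\\
$\tau^+\to\mu^+e^-e^+$ & $1.6\times10^{-8}$ \cite{BelleIIe} & $w_{e\tau}w$ & $b_1=8.98\times10^{-8}$\\
$\tau^+\to\mu^+e^-\mu^+$ & $1.3\times10^{-8}$ \cite{BelleIIe} & $w_{e\tau}\beta$ & $b_2=7.30\times10^{-8}$\\
$\tau^+\to e^+\mu^-e^+$ & $1.5\times10^{-8}$ \cite{Belle} & $w_{\mu\tau}\alpha$ & $8.42\times10^{-8}$\\
$\tau^+\to e^+\mu^-\mu^+$ & $2.4\times10^{-8}$ \cite{BelleIIe} & $w_{\mu\tau}w$ & $13.47\times10^{-8}$\\
$\tau^+\to\mu^+\mu^-\mu^+$ & $1.9\times10^{-8}$ \cite{BelleIImu} & $w_{\mu\tau}\beta$ & $10.66\times10^{-8}$\\ \bottomrule
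\end{tabular}
\end{table}

Three inequalities will replace the numerical optimization. The first comes from the orthogonality of the $e$ and $\mu$ rows, and of the $e$ and $\mu$ columns. These two conditions read
\begin{equation}
V_{ee}^*(V_{\mu e},V_{e\mu})+V_{\mu\mu}(V_{e\mu}^*,V_{\mu e}^*)+\bm N=0,\qquad
\bm N=(V_{e\tau}^*V_{\mu\tau},\,V_{\tau e}^*V_{\tau\mu}),
\end{equation}
so that
\begin{equation}\label{eq:tri}
\left|\sqrt{\beta w}-\sqrt{\alpha w}\right|\leq N\leq2\sqrt w .
\end{equation}

The second compares $\bm N$ with the vector $\bm T$ of the $\tau$ loop, in which the same four elements are paired differently. Let $P_{ab}=|V_{ab}|^2$. Since $P_{e\tau}+P_{\mu\tau}=P_{\tau e}+P_{\tau\mu}=1-t$,
\begin{equation}\label{eq:TN}
T^2-N^2=(P_{e\tau}-P_{\tau e})(P_{\tau\mu}-P_{\mu\tau})=(P_{e\tau}-P_{\tau e})^2\geq0 .
\end{equation}

The third uses Eq.~(\ref{eq:eps}), which implies $(\alpha-\eta)(w-2\eta)\geq0$. Expanding and using $2\alpha+w=2-w_{e\tau}$, we find
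\begin{equation}\label{eq:corner}
\alpha w+\eta\,w_{e\tau}\geq2\eta(1-\eta).
\end{equation}

\section{Results and analysis}
\label{sec:res}

\subsection{Pure $U$ Scenario}
\label{sec:U}

The decay $\mu\to3e$ can be suppressed by making both $\alpha$ and $w$ small, but this forces a large $e$--$\tau$ coupling and hence a large $\tau$ loop in $\mu\to e\gamma$. To obtain a bound, we must exclude a cancellation between this loop and the other two terms of Eq.~(\ref{eq:D}).

\medskip\noindent\textbf{Result 1.} \textit{For every unitary $V$, the limits on $\mu\to e\gamma$ and $\mu\to3e$ imply}
\begin{equation}\label{eq:Tbound}
M_U\geq220~\text{TeV}\,\left(|V_{e\tau}V_{\tau\mu}|^2+|V_{\tau e}V_{\mu\tau}|^2\right)^{1/4}.
\end{equation}
\textit{If $V$ obeys Eq.~(\ref{eq:eps}), they imply}
\begin{equation}\label{eq:main}
M_U\geq\max\left\{95.1\,[\epsilon^2(1-\epsilon^2)]^{1/4},\;262\,\epsilon\right\}~\text{TeV}.
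\end{equation}
\textit{For every $\epsilon\leq0.1$ there is a real solution of all eight limits with $M_U=95.6\sqrt\epsilon$~TeV.}
\medskip

To prove this, apply the triangle inequality to Eq.~(\ref{eq:D}), and then use Eqs.~(\ref{eq:tri}) and (\ref{eq:TN}):
\begin{equation}
\lambda T\leq D+\nu\sqrt{\alpha w}+\sqrt{\beta w}\leq D+(1+\nu)\sqrt{\alpha w}+T .
\end{equation}
Thus, whatever the phases, the $\tau$ loop must show up in one of the two muon decays:
\begin{equation}\label{eq:nocancel}
(\lambda-1)\,T\leq D+(1+\nu)\sqrt{\alpha w}.
\end{equation}
Inserting $D^2\leq b_\gamma X$ and $\alpha w\leq b_0X$ gives
\begin{equation}\label{eq:zeta}
T^2\leq\zeta^2b_0X,\qquad\zeta=\frac{\sqrt{b_\gamma/b_0}+1+\nu}{\lambda-1}=0.1327 .
\end{equation}
This is Eq.~(\ref{eq:Tbound}). With $T^2\geq2\eta^2$ it yields the second entry of Eq.~(\ref{eq:main}).

For the first entry, note that $T^2=P_{e\tau}P_{\tau\mu}+P_{\tau e}P_{\mu\tau}\geq\eta\,w_{e\tau}$. Equation~(\ref{eq:corner}) then gives
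\begin{equation}
2\eta(1-\eta)\leq\alpha w+T^2\leq(1+\zeta^2)\,b_0X .
\end{equation}
The bound follows from $M_W(2/b_0)^{1/4}=95.58$~TeV and $(1+\zeta^2)^{1/4}=1.0044$. The solution at $X=2\eta/b_0$ is given in Appendix~\ref{app:sol1}, which completes the proof.

The first entry of Eq.~(\ref{eq:main}) uses the condition (\ref{eq:eps}) only for the five elements $V_{ee}$, $V_{e\mu}$, $V_{\mu e}$, $V_{\mu\tau}$ and $V_{\tau\mu}$. It is also insensitive to the details of the loop, because $\zeta^2$ is small. If other particles added to $\bm D$ a term of norm up to $\lambda T/2$, the proof would hold with $\lambda\to\lambda/2$, and the coefficient $95.1$ would only fall to $93.7$.

\subsection{Pure $U$ Scenario with 3-body decays only}
\label{sec:U3}

We now drop $\mu\to e\gamma$, which leaves the problem posed in Ref.~\cite{BM}. With $z=\eta/\delta$, define
\begin{equation}
X_A=\frac{2\eta}{b_0(1+z)},\qquad X_P=\frac{b_1+2b_2}{(b_1+b_2)^2},\qquad X_*=\frac{\eta\,w_*}{b_0},\qquad
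w_*=\frac{3+z-\sqrt{(3+z)^2-8}}{2},
\end{equation}
and
\begin{equation}\label{eq:X3}
X_3=\begin{cases}X_A,&X_A\leq X_P,\\[2pt] \max\{X_P,\,X_*,\,2\eta^2/b_0\},&X_A>X_P .\end{cases}
\end{equation}

\medskip\noindent\textbf{Result 2.} \textit{For every $\epsilon$, the smallest $X$ among the solutions of the seven 3-body limits lies between $0.98X_3$ and $1.001X_3$. The smallest mass is therefore $M_WX_3^{1/4}$, within $0.6\%$.}
\medskip

The upper estimate is established in Appendix~\ref{app:sol2}. For the lower one, $\mu\to3e$ gives $X\geq2\eta^2/b_0$ directly. Moreover, $w_*\leq1$ and $w_*(3+z-w_*)=2$ imply $w_*\leq2/(2+z)$, so $X_*\leq X_A$. It is then enough to show that every solution has
\begin{equation}
X\geq0.98\,\bar X,\qquad\bar X=\min\{X_A,\max(X_P,X_*)\}.
\end{equation}

\textit{(i)} Suppose $w\leq\sqrt\delta$. From $1-\beta=P_{\mu e}+P_{\mu\tau}=P_{e\mu}+P_{\tau\mu}$ and Eq.~(\ref{eq:tri}),
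\begin{equation}
w_{e\tau}(1-\beta)=P_{e\tau}P_{\mu e}+P_{\tau e}P_{e\mu}+N^2\leq5w .
\end{equation}
Consequently,
\begin{equation}\label{eq:smallw}
b_2X\geq w_{e\tau}\beta\geq2-2\alpha-6w .
\end{equation}
Using $\alpha\leq b_0X/w$, we obtain $X\geq h(w)$ with $h(w)=w(2-6w)/(b_2w+2b_0)$. This is a concave function divided by a positive linear one, so its minimum on $[2\eta,\sqrt\delta]$ is at an endpoint. The endpoint values are
\begin{equation}
h(2\eta)=(1-6\eta)X_A,\qquad h(\sqrt\delta)=\frac{2}{b_2}\,\frac{1-3\sqrt\delta}{1+2\sqrt\delta}.
\end{equation}
Both exceed $0.98X_A$, because $2\eta\leq\sqrt\delta=3.70\times10^{-3}$ and $X_A\leq2/b_2$.

\textit{(ii)} Suppose $w>\sqrt\delta$, so that $\alpha\leq\sqrt\delta\,b_2X$. Put $X'=(1+4\sqrt\delta)X$, which satisfies $X>0.98X'$, and define
\begin{equation}\label{eq:f}
f_0(w)=\frac{\eta w}{b_0},\qquad f_1(w)=\frac{w(2-w)}{b_1},\qquad f_2(w)=\frac{(1-w)(2-w)}{b_2}.
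\end{equation}
We have $f_0\leq X'$ because $\alpha\geq\eta$. We have $f_1\leq X'$ because $w(2-w)=w_{e\tau}w+2\alpha w\leq(b_1+2b_0)X$.

If $w\leq1$, then $\beta\geq1-w-\alpha$ gives
\begin{equation}
b_2X\geq(2-w-2\alpha)(1-w-\alpha)\geq(1-w)(2-w)-4\alpha ,
\end{equation}
so $f_2\leq X'$ as well. On $[0,1]$, $f_2$ decreases while $f_0$ and $f_1$ increase. The function $f_2$ crosses $f_1$ at $w_P=b_1/(b_1+b_2)=16/29$, with value $X_P$, and crosses $f_0$ at $w_*$, with value $X_*$. Hence $X'\geq\max(X_P,X_*)\geq\bar X$.

If $w>1$, then $X'\geq f_0\geq X_*$, and we are done unless $X'<X_P$. In that case $f_1(w)<f_1(w_P)$ forces $w>2-w_P>b_1/b_2$, so $2-w\leq b_1X'/w\leq b_2X'$. Adding $w\leq b_0X'/\eta$ gives $X'\geq X_A\geq\bar X$. This completes the proof.

\begin{table}[t]
\caption{Masses in TeV for the bilepton alone. The last two columns enclose the smallest mass allowed by all eight limits.}\label{tab:res}
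\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\toprule
$\epsilon$ & 3-body decays only, Eq.~(\ref{eq:X3}) & Lower bound, Eq.~(\ref{eq:main}) & Explicit solution\\ \midrule
$10^{-4}$ & 0.956 & 0.951 & 0.956\\
$10^{-3}$ & 2.97 & 3.01 & 3.02\\
$3\times10^{-3}$ & 4.39 & 5.21 & 5.24\\
$10^{-2}$ & 5.36 & 9.51 & 9.56\\
$0.06$ & 5.80 & 23.3 & 23.4\\
$0.1$ & 9.56 & 30.0 & 30.2\\ \bottomrule
\end{tabular}
\end{table}

The two results are compared in Table~\ref{tab:res}. The 3-body bound grows roughly as $\sqrt\epsilon$ up to $\epsilon=2.6\times10^{-3}$. It then stays between $4.4$ and $5.8$~TeV until $\epsilon=0.061$, because matrices with large $e$--$\tau$ mixing become allowed. Equation~(\ref{eq:nocancel}) removes these matrices, and the gain reaches a factor of four.

Two differences from Ref.~\cite{BM} should be noted. The first concerns normalization. The first and last pure $U$ solutions tabulated there have masses of $3.38$ and $6.83$~TeV. For the same Euler angles, Eq.~(\ref{eq:BR3}) saturates the $\mu\to3e$ limit at $2.94$ and $5.94$~TeV. The common ratio of $1.15$ points to a different normalization of this rate. Ours agrees with Refs.~\cite{LiuNg,Tully}.

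The second concerns the benchmark $|V_{ee}|=0.85$, $\epsilon=10^{-5}$, for which the minimum found there is not the global one. Equation~(\ref{eq:smallw}), which holds for any $w$, and $w\leq b_0X/\alpha$ give $X\geq2(1-\alpha)/(b_2+6b_0/\alpha)$. This means $M_U\geq4.22$~TeV, and a real solution at that mass is given in Appendix~\ref{app:sol2}.

\subsection{$U-s$ Scenario}
\label{sec:Us}

Scalar loops with unrestricted couplings can cancel the dipole amplitude, so in the presence of scalars we use only the 3-body decays. Define
\begin{equation}
\kappa=\frac{\rho^2}{2+\rho^2},\qquad y=\frac{\eta\,b_\Sigma}{b_0}.
\end{equation}

\medskip\noindent\textbf{Result 3.} \textit{In classes (a) and (b), the $\mu\to3e$ rate and the total $\tau\to3\ell$ rate are at least $\kappa$ times their pure $U$ values, and for $\mu\to3e$ this factor is optimal. Every solution has}
\begin{equation}\label{eq:Us}
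X\geq\frac{2\kappa\eta}{b_0}\,t_0,
\end{equation}
\textit{where $t_0$ is the positive root of $1-t^2=yt$. In class (b) with $y\leq1$ and $\rho>0$, $t_0$ may be replaced by the positive root $t_1$ of $(1-t)(t+\kappa)=\kappa yt$. For $\epsilon\leq0.1$ there is a solution with $X=\max\{2\kappa\eta/b_0,\;5.1\,\eta/b_2\}$.}
\medskip

The reason is that a scalar which cancels part of the bilepton amplitude also feeds a helicity configuration that the bilepton does not produce. Let $Z^n=\mathcal O^nM_U/(gM_n)$. For a parent lepton $l$ and flavors $a,c,d$ lighter than $l$, define
\begin{equation}\label{eq:tensors}
W_{cad}=V_{al}V_{cd}^*,\qquad H_{cad}=\sum_nZ^n_{cl}Z^{n*}_{ad},\qquad S_{cad}=\sum_nZ^n_{cl}Z^n_{ad}.
\end{equation}
Appendix~\ref{app:amps} shows that the 3-body branching ratios of $l$ add up to $B_l(R_L+R_R)/X$, where
\begin{equation}\label{eq:RL}
R_L=\|W-H\|^2+\|S\|^2-\frac12\sum_{a,c,d}S_{cad}S_{acd}^* .
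\end{equation}
Here $\|\cdot\|^2$ is the sum of the squared moduli of all components. The quantity $R_R$ follows from $V\to V^T$ and $Z^n\to Z^{n\dagger}$, and obeys the same estimates as $R_L$.

In class (a), $S=H$. In class (b) we can write $Z^1=Z\cos\vartheta$ and $Z^2=iZ\sin\vartheta$, with $\tan\vartheta=M_1/M_2$. Then $H_{cad}=Z_{cl}Z_{ad}^*$ and $S_{cad}=\pm\rho Z_{cl}Z_{ad}$. In both classes, therefore, $\|S\|=\rho\|H\|$. By the Cauchy--Schwarz inequality, the sum in Eq.~(\ref{eq:RL}) is at most $\|S\|^2$. Completing the square,
\begin{equation}\label{eq:square}
R_L\geq\|W-H\|^2+\frac{\rho^2}{2}\|H\|^2=\kappa\|W\|^2+\frac{\|H-(1-\kappa)W\|^2}{1-\kappa}.
\end{equation}
This proves the factor $\kappa$. For the muon each tensor has one component, so $R_L=\kappa\|W\|^2$ when $H=(1-\kappa)W$.

Next, Eqs.~(\ref{eq:eps}) and (\ref{eq:sums}) give $w_{e\tau}\leq2-2t-2\eta$, so Eq.~(\ref{eq:corner}) implies $\alpha w\geq2\eta t$. The six $\tau$ flavor factors add up to $(w_{e\tau}+w_{\mu\tau})(\alpha+\beta+w)=2(1-t^2)$. We conclude that
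\begin{equation}\label{eq:two}
b_0X\geq2\kappa\eta\,t,\qquad b_\Sigma X\geq2\kappa(1-t^2).
\end{equation}
The first inequality gives Eq.~(\ref{eq:Us}) for $t\geq t_0$, and the second gives it for $t\leq t_0$.

In class (b) with $l=\tau$, choose a unit vector $u\in\mathbb C^2$ with $\sum_cu_c^*Z_{c\tau}=0$. The projection of $H$ on $u$, in the index $c$, vanishes. The projection of $W$ has squared norm
\begin{equation}
(1-t)\sum_{d=e,\mu}\Big|\sum_cu_cV_{cd}\Big|^2=(1-t)\Big(1-\Big|\sum_cu_cV_{c\tau}\Big|^2\Big)\geq(1-t)\,t,
\end{equation}
and this part cannot be cancelled. Applying Eq.~(\ref{eq:square}) to the rest of $W$, and using $\|W\|^2=1-t^2$, we find
\begin{equation}
R_L\geq\kappa(1-t^2)+(1-\kappa)(1-t)\,t=(1-t)(t+\kappa).
\end{equation}
The right side is concave in $t$. For $t\leq t_1$ it is therefore at least $\min(\kappa,\kappa yt_1)=\kappa yt_1$, which gives $X\geq2\kappa\eta t_1/b_0$. For $t\geq t_1$, the first inequality of Eq.~(\ref{eq:two}) gives the same bound. The solution is constructed in Appendix~\ref{app:sol1}, and this completes the proof.

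Since $t_0\to1$ as $\epsilon\to0$, the largest reduction of the mass bound by $C\!P$-even scalars tends to the factor $3^{-1/4}=0.760$, however many scalars there are. At $\epsilon=10^{-4}$ the smallest mass is $0.726$~TeV. At $\epsilon=10^{-3}$ it lies between $2.20$ and $2.30$~TeV for one scalar with complex couplings, and between $2.12$ and $2.30$~TeV for any number of $C\!P$-even scalars. The corresponding points of Ref.~\cite{BM}, at $0.84$ and $2.65$~TeV, become $0.73$ and $2.30$~TeV once the factor $1.15$ is removed.

The situation is different when the scalar has a nearly degenerate pseudoscalar partner, as in a heavy $SU(2)_L$ doublet. Then $\kappa\simeq\rho^2/2$ is small. For $\rho=0$ and $\epsilon=10^{-3}$, all seven limits can be met with $M_U=0.24$~TeV. A modest interference effect therefore cannot be assumed in a general model.

\subsection{$U-Y$ and $U-Y-s$ Scenarios}

The doubly charged scalars of Eq.~(\ref{eq:lag}) produce a final helicity configuration that neither $U$ nor $s_n$ produces (Appendix~\ref{app:amps}). They can only increase each 3-body rate. The lower bounds of Results 2 and 3 thus hold with any number of them, including when all three species are present together.

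\section{Conclusions}
\label{sec:conc}

Because the bilepton couplings are unitary, the dependence of its mass bound on lepton mixing can be determined without a scan. For a bilepton acting alone, the smallest mass allowed by the eight decays of Table~\ref{tab:lim} is $95\sqrt\epsilon$~TeV, to better than $1\%$, for all $\epsilon\leq0.1$. Phases cannot lower this value, and no further analysis of the same limits can raise it. It exceeds the best bound from the 3-body decays by up to a factor of four. In this scenario, a bilepton lighter than $2$~TeV must have a mixing element smaller than $4.5\times10^{-4}$.

Interference is controlled by the parameter $\rho$. Scalars that are $C\!P$ even leave at least one third of the $\mu\to3e$ rate, which explains the size of the effect seen in Ref.~\cite{BM}. A degenerate scalar--pseudoscalar pair can remove the rate altogether.

We have not shown that Eq.~(\ref{eq:main}) is optimal for $\epsilon>0.1$, or that Eq.~(\ref{eq:Us}) is optimal outside the regime $y\ll1$. Both remain valid bounds there. All of our bounds vanish as $\epsilon\to0$, where collider searches provide the relevant limits.

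\appendix

\section{Deriving the rates}\label{app:amps}

Let $G=g^2/(2M_U^2)=2\sqrt2G_F/\sqrt X$. Integrating out $U$ and $s_n$ gives
\begin{equation}
\mathcal L_{\rm eff}=-G\,V_{ab}V_{cd}^*(\overline{\ell_a^c}\gamma^\sigma P_L\ell_b)(\bar\ell_d\gamma_\sigma P_L\ell_c^c)+G\sum_n\left(\bar\ell Z^nP_L\ell+\text{h.c.}\right)^2 .
\end{equation}
We use the Fierz identities
\begin{equation}
-(\overline{\ell_a^c}\gamma^\sigma P_L\ell_b)(\bar\ell_d\gamma_\sigma P_L\ell_c^c)
=-2(\bar\ell_cP_L\ell_b)(\bar\ell_dP_R\ell_a)
=(\bar\ell_c\gamma^\sigma P_R\ell_a)(\bar\ell_d\gamma_\sigma P_L\ell_b).
\end{equation}
The terms that contain $P_L\ell_l$ and three lighter fields become
\begin{equation}\label{eq:Leff}
G\,(W-H)_{cad}\,(\bar\ell_c\gamma^\sigma P_R\ell_a)(\bar\ell_d\gamma_\sigma P_L\ell_l)+2G\,S_{cad}\,(\bar\ell_cP_L\ell_l)(\bar\ell_aP_L\ell_d).
\end{equation}
The terms with $P_R\ell_l$ follow from $L\leftrightarrow R$, $V\to V^T$ and $Z^n\to Z^{n\dagger}$.

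Label a final state by the chiralities of the fields that create the two like-sign leptons and the opposite-sign one. The two operators in Eq.~(\ref{eq:Leff}) give $(LR;R)$ and $(RR;L)$. Their mirror images give $(LR;L)$ and $(LL;R)$, and $Y$ exchange gives $(LL;L)$. These five classes are distinct, so they do not interfere for massless final leptons.

Let $p$ be the parent momentum and $k_{1,2,3}$ the final momenta. The spin-summed square of the vector operator has the form $16(p\cdot k_1)(k_2\cdot k_3)$. Its phase space integral does not depend on the labelling of the final momenta, and equals that of the ordinary decay $\ell_l\to e\nu\bar\nu$. Taking this integral as the unit, the vector operator contributes $\|W-H\|^2$ to $R_L$. For $Z^n=0$, collecting the terms of $R_L+R_R$ with given final flavors yields Eq.~(\ref{eq:BR3}).

For $\ell_l\to\ell_c(k_1)\ell_a(k_2)\bar\ell_d(k_3)$, the scalar operator gives the amplitude $G(S_{cad}A_1-S_{acd}A_2)$, with
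\begin{equation}
A_1=2(\bar u_1P_Lu_p)(\bar u_2P_Lv_3),\qquad A_2=2(\bar u_2P_Lu_p)(\bar u_1P_Lv_3).
\end{equation}
Each of $|A_1|^2$ and $|A_2|^2$ integrates to one unit. By the Schouten identity, $A_1-A_2$ is the third pairing of the four spinors, so its square also integrates to one unit. Hence $A_1A_2^*$ integrates to $1/2$. Summing over ordered pairs $(c,a)$, with a factor $1/2$ for double counting or identical particles, gives the last two terms of Eq.~(\ref{eq:RL}). For $\mu\to3e$ they reduce to $|2S|^2/8$, in agreement with Ref.~\cite{Kuno}.

For the radiative decay we use the general one-loop result \cite{Leveille,Lavoura,CHS}. Consider a gauge boson of mass $M$ coupled to the current $\bar\Psi\gamma^\sigma(\Gamma^L_aP_L+\Gamma^R_aP_R)\ell_a$, where $\Psi$ has electric charge $Q$. To first order in the fermion masses, and up to an overall sign, the coefficient of $\bar\ell_a\,\sigma\!\cdot\!F\,P_R\ell_b$ is
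\begin{equation}
c_{ab}=\frac{e}{16\pi^2M^2}\left[(1+2Q)\,m_\Psi\Gamma_a^{L*}\Gamma_b^R+c_Q\left(m_b\Gamma_a^{L*}\Gamma_b^L+m_a\Gamma_a^{R*}\Gamma_b^R\right)\right],
\end{equation}
where the number $c_Q$ depends only on $Q$. The width is $\Gamma(\mu\to e\gamma)=m_\mu^3(|c_{e\mu}|^2+|c_{\mu e}|^2)/(4\pi)$.

In our case $\Psi=\ell_k^c$, $Q=1$, $\Gamma_a^L=gV_{ka}/\sqrt2$ and $\Gamma_a^R=-gV_{ak}/\sqrt2$. These vertices hold also for $k=a$ \cite{BM}. For $a\neq b$, the $c_Q$ terms vanish by unitarity when summed over $k$. What remains is
\begin{equation}
|c_{e\mu}|^2+|c_{\mu e}|^2=\left(\frac{3eGm_\mu}{16\pi^2}\right)^2D^2 .
\end{equation}
Dividing the width by $G_F^2m_\mu^5/(192\pi^3)$ gives Eq.~(\ref{eq:BRg}).

\section{Solutions}\label{app:sol}

\subsection{Solutions for Results 1 and 3}\label{app:sol1}

For $\epsilon\leq0.1$, take
\begin{equation}\label{eq:V1}
V=\begin{pmatrix}-\epsilon&r_+&r_-\\ r_+&r_-&-\epsilon\\ r_-&-\epsilon&r_+\end{pmatrix},\qquad
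r_\pm=\frac{1+\epsilon\pm\sqrt{(1+\epsilon)(1-3\epsilon)}}{2}.
\end{equation}
This matrix is orthogonal, because $r_++r_-=1+\epsilon$ and $r_+r_-=\epsilon(1+\epsilon)$. The matrix $-V$ has unit determinant and the same rates, so it lies in the set searched in Ref.~\cite{BM}. The ratio $r_-/\epsilon=2/[1+\sqrt{(1-3\epsilon)/(1+\epsilon)}]$ lies between $1$ and $1.12$, so Eq.~(\ref{eq:eps}) holds.

The flavor factors are bounded as follows. First, $\alpha w=2\eta r_+^2\leq2\eta$. Second, both components of $\bm D$ equal $\epsilon(1+\epsilon-\nu r_+-\lambda r_-)$. The bracket lies between $-0.8$ and $1$, so $D^2\leq2\eta$. Third, each $\tau$ factor is at most $4r_-^2\leq5.1\eta$. All eight limits therefore hold at $X=2\eta/b_0$.

For Result 3, keep this $V$. Take one scalar in class (a), or the pair in class (b), with
\begin{equation}
Z_{ee}=-Z_{e\mu}=-Z_{\mu e}=\sqrt{(1-\kappa)\,\epsilon\,r_+}
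\end{equation}
and all other entries zero. Then $H=(1-\kappa)W$ for both chiralities of the muon, and the $\tau$ rates are unchanged. The seven limits hold at $X=\max\{2\kappa\eta/b_0,\,5.1\eta/b_2\}$.

Reference~\cite{BM} also requires $|\mathcal O_{ab}|\geq\epsilon$. For one scalar of $500$~GeV and $\epsilon=10^{-3}$, the three entries above correspond to $|\mathcal O_{ab}|=3.7\times10^{-3}$. Setting the other entries to $\epsilon$ does not affect $\mu\to3e$, and leaves the $\tau$ rates far below their limits.

\subsection{Solutions for Result 2}\label{app:sol2}

\textit{Case $X_A\leq X_P$.} This condition implies $z<0.49$. If $z\leq10^{-3}$, the matrix (\ref{eq:V1}) is a solution at $2\eta/b_0\leq1.001X_A$. Otherwise take the reflection $V_{ab}=\delta_{ab}-2n_an_b$, with
\begin{equation}
2n_e^2=1-\chi,\qquad2n_\mu^2=\xi\equiv\frac{\eta}{1-\chi},\qquad2n_\tau^2=1+\chi-\xi,\qquad\chi=\frac{1}{\sqrt{1+z}} .
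\end{equation}
Here $\chi>0.8$ and $\xi=\delta(1+z)(1+\chi)\leq3\delta<1-\chi$, so $n_\mu^2\leq n_e^2\leq n_\tau^2$. It follows that $\epsilon=|V_{e\mu}|\leq|V_{\mu\tau}|\leq|V_{e\tau}|$. The diagonal moduli $\chi$, $1-\xi$ and $\chi-\xi$ also exceed $\epsilon$. We have $\alpha w=2\eta\chi^2=b_0X_A$. Each $\tau$ factor is at most $w_{e\tau}\leq2(1-\chi^2)=b_2X_A$, and $b_2$ is the smallest $\tau$ coefficient. This is a solution at $X_A$.

The same reflection with $\chi=0.85$ and $\epsilon=10^{-5}$ is a solution at $X=2(1-\chi^2)/b_2$, that is, at $4.22$~TeV.

\textit{Case $X_A>X_P$.} Let $\omega=-\epsilon/2+i\sqrt{1-9\eta/4}$, and take
\begin{equation}
V=\begin{pmatrix}1&0&0\\0&\cos\theta&i\sin\theta\\0&i\sin\theta&\cos\theta\end{pmatrix}
\begin{pmatrix}\epsilon&\epsilon&\omega\\ \epsilon&\omega&\epsilon\\ \omega&\epsilon&\epsilon\end{pmatrix}.
\end{equation}
It is unitary because $|\omega|^2=1-2\eta$ and $2\epsilon\,\text{Re}\,\omega+\eta=0$. For all $\theta$ it has $P_{ee}=P_{e\mu}=P_{\mu\tau}=P_{\tau\tau}=\eta$. As $\theta$ goes from $0$ to $\pi/2$, $P_{\mu e}$ goes continuously from $\eta$ to $1-2\eta$. Every $w\in[2\eta,1-\eta]$ is therefore realized, with $P_{\mu e}=P_{\tau\mu}=w-\eta$ and $P_{\mu\mu}=P_{\tau e}=1-w$. Equation~(\ref{eq:eps}) holds.

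For these matrices $\alpha=\eta\leq w/2$, $\beta=1-w$ and $w_{e\tau},w_{\mu\tau}\leq2-w$. Table~\ref{tab:lim} then shows that all seven limits hold at $X=\max\{f_0,f_1,f_2\}$, with the functions of Eq.~(\ref{eq:f}).

Choose $w=\max\{2\eta,\min(w_P,w_*)\}$. By monotonicity, $f_0\leq\max\{2\eta^2/b_0,X_*\}$ and $f_2\leq\max\{X_P,X_*\}$. If $w\leq w_P$, then $f_1\leq X_P$. Otherwise $w=2\eta>0.55$, and $f_1\leq1/b_1<2\eta^2/b_0$. In both cases we have a solution at $X_3$.

\end{document}
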